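\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\begin{center}
{\bf\Large A short proof of the multiplicity of solutions with prescribed componentwise nodal numbers for coupled Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\footnotesize
\noindent{\bf Abstract.}
H.~Li and Z.-Q.~Wang proved that a repulsive cubic Schr\"odinger system with a cyclic symmetry of prime order $p$ has infinitely many radial solutions whose components change sign a prescribed number of times. Their proof rests on a detailed study of the associated heat flow. We give a short proof in which the flow is replaced by the iteration of a convex minimization problem. One inequality, obtained by testing the Euler--Lagrange equation, gives all the nodal information, and one computation of a Brouwer degree modulo $p$ gives solutions of arbitrarily large energy. Neither parabolic theory nor a Nehari constraint is used.

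\medskip
\noindent{\bf Keywords:} Coupled Schr\"odinger equations; Prescribed nodal numbers; Proximal iteration; Equivariant degree.

\medskip
\noindent{\bf 2020 MSC:} 35J47, 35J50, 35B05, 55M25.
}

\section{Introduction}

\subsection{Main Result}

We are concerned with the system
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
&-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\neq j}\beta_{ij}u_i^2u_j\quad\text{in }\Omega,\\
&u_j\in H^1_{0,r}(\Omega),\qquad j=1,\dots,N,
\end{aligned}
\right.
\end{equation}
where $H^1_{0,r}(\Omega)$ consists of the radial functions in $H^1_0(\Omega)$. Throughout, $\Omega\subset\R^n$ is a radial domain, bounded or not if $n=2,3$, and bounded if $n=1$. Sign changes are counted in the variable $r=|x|$.

Let $p$ be a prime dividing $N$, and let $B=N/p$. We group the indices into the blocks $\Lambda_b=\{pb-p+1,\dots,pb\}$, $b=1,\dots,B$. Our purpose is to give a simple proof of the multiplicity theorem of Li and Wang \cite{LiW}. Its model case is the following.

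\begin{theorem}\label{t:model}
Let $\lambda_j=\lambda>0$ and $\mu_j=\mu>0$ for all $j$, and let $\beta_{ij}=\beta\le-\frac{\mu}{p-1}$ for all $i\ne j$. For every choice of integers $P_1,\dots,P_B\ge0$, Problem \eqref{e:main} has infinitely many solutions in which $u_j$ has exactly $P_b$ sign changes whenever $j\in\Lambda_b$.
\end{theorem}

For the general statement, put $\beta_{jj}=\mu_j$. The energy of $U=(u_1,\dots,u_N)$ is
\[
J(U)=\frac12\sum_j\int_\Omega\big(|\nabla u_j|^2+\lambda_ju_j^2\big)-\frac14\int_\Omega Q(U),
\qquad Q(\xi)=\sum_{i,j}\beta_{ij}\xi_i^2\xi_j^2 .
\]

\begin{theorem}\label{t:main}
Suppose that
\begin{itemize}
\item[(A)] the numbers $\lambda_j$ are positive and constant on each block;
\item[(B)] $\mu_j>0$ for all $j$, and $\beta_{ij}=\beta_{ji}\le0$ for $i\neq j$;
\item[(C)] for each $b$, the matrix $(\beta_{ij})$ is unchanged when the cyclic shift of $\Lambda_b$ is applied to both its rows and its columns;
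\item[(D)] $\sum_{i\in\Lambda_b}\beta_{ij}\le0$ for each $b$ and each $j\in\Lambda_b$.
\end{itemize}
Let $P_1,\dots,P_B\geq0$ be integers. Then for every $c>0$, Problem \eqref{e:main} has a solution $U$ with $J(U)\ge c$ such that, for each $b$ and each $j\in\Lambda_b$, the component $u_j$ is nonzero and has exactly $P_b$ sign changes. In particular there are infinitely many such solutions.
\end{theorem}

\begin{remark}
Theorem \ref{t:model} is a special case of Theorem \ref{t:main}, and (A)--(D) are the hypotheses of \cite[Theorem 1.2]{LiW}. The arXiv version of that paper allows every radial domain with $n\le3$. The only one omitted here is $\Omega=\R$, for which the assertion is false; see Remark \ref{r:line}.
\end{remark}

\subsection{Historical Remarks and the Idea of the Proof}

For a single equation, radial solutions with a given number of nodes can be obtained by Nehari's gluing method \cite{BWi,St}, or by means of the heat flow, as was done by Conti, Merizzi and Terracini \cite{CMT}. Liu and Wang \cite{LuW} extended the gluing method to \eqref{e:main} and found one solution for each list of nodal numbers. For strongly repulsive symmetric systems, infinitely many positive solutions were obtained in \cite{BDW,DWW,WW} for two equations and in \cite{TW} for $N$ equations. Theorem \ref{t:main} joins these two lines of work. Later results on nodal solutions include a priori estimates \cite{Q}, uniqueness for weak coupling \cite{LM}, global bifurcation \cite{LMW}, and further multiplicity results \cite{LiW2}.

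The only earlier proof of Theorem \ref{t:main} that we know is the one in \cite{LiW}. It works with the heat flow on the boundary of the basin of attraction of zero. This requires global existence, bounds on trajectories through maximal regularity, and the parabolic theory of the zero number. The individual bumps of the components are then followed along the flow up to an arriving time, in order to estimate the $\Z_p$ index of the set of trajectories that lose a bump.

We keep the guiding principle of \cite{CMT,LiW}: the energy should be decreased by a deformation that creates no sign changes and does not let small bumps grow. The proof is shortened by three changes.
\begin{itemize}
\item[(1)] The deformation is obtained by iterating a map $T$. After a rescaling, $V=TU$ is the solution of $J'(V)+V^3=U^3$, the cubes being taken componentwise. It minimizes a strictly convex functional, so all iterates exist.
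\item[(2)] Bumps are never followed individually. A single Lipschitz function $m_k(u)$ measures how far $u$ is from having fewer than $k$ sign changes, and it satisfies $m_k(v_j)\le C\,m_k(u_j)^3$.
\item[(3)] Sign changes are forced by linear conditions, namely the vanishing of moments. The topological part of the proof then reduces to one finite dimensional degree.
\end{itemize}

Several of these tools come from elsewhere. The map $T$ is a proximal map with a Bregman distance, as used in optimization \cite{CZ}. The combination of an iteration that diminishes sign changes with Borsuk's theorem appears, for scalar nonlinear eigenvalue problems, in the work of Buslaev and Tikhomirov \cite{BT}. The relation between moments and sign changes is classical in the theory of orthogonal polynomials. Our linking is modelled on the symmetric mountain pass theorem \cite{AR}, and equivariant families of test functions with disjoint supports were used in \cite{DWW,TW,LiW}. Identity \eqref{e:id} is a discrete form of the identity behind Levine's concavity method \cite{Le}.

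Apart from textbook facts, the proof quotes two results: the compactness of the radial Sobolev embedding, and the degree congruence stated in Lemma \ref{l:degree}.

\subsection{The Structure of This Paper}

The iteration and its nodal properties are studied in Section 2. Section 3 produces orbits of any length that end at high energy with the right nodal numbers. In Section 4 we extract a solution from these orbits and comment on the hypotheses.

\section{Dynamical properties of the associated iteration}

We begin with the notation. Let $H=(H^1_{0,r}(\Omega))^N$, and write
\[
\|U\|^2=\sum_j\int(|\nabla u_j|^2+\lambda_ju_j^2),\qquad |U|_4^4=\sum_j|u_j|_4^4,\qquad U^3=(u_1^3,\dots,u_N^3).
\]
Integrals are taken over $\Omega$, and $|\cdot|_4$ is the norm of $L^4$. The critical points of $J$ on $H$ are the solutions of \eqref{e:main}. We fix $S>0$ such that
\[
S|u|_4^2\le\int(|\nabla u|^2+\lambda_ju^2)\qquad\text{for all }u\in H^1_{0,r}(\Omega)\text{ and all }j.
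\]

Let $\sigma$ be the permutation of $\{1,\dots,N\}$ that shifts every block cyclically, and put $(\sigma U)_j=u_{\sigma(j)}$. By (A) and (C), $J(\sigma U)=J(U)$. We write $\omega=e^{2\pi\mathrm i/p}$, and $k_j=P_b$ for $j\in\Lambda_b$.

Multiplying a solution by $\kappa>0$ divides all the $\beta_{ij}$ by $\kappa^2$ and multiplies the energy by $\kappa^2$. We may therefore assume that
\begin{equation}\label{e:small}
\sum_{i=1}^N|\beta_{ij}|\le\frac12\qquad\text{for all }j.
\end{equation}

The embedding of $H$ in $(L^4)^N$ is compact, by Rellich's theorem if $\Omega$ is bounded and by Strauss's theorem \cite{Str} if $n=2,3$. We always give the sublevel set
\[
X_d=\{U\in H: J(U)\le d\}
\]
the metric of $(L^4)^N$. By (B) and \eqref{e:small}, $\|U\|^2\le2d+|U|_4^4$ on $X_d$. Since $J$ is weakly lower semicontinuous on $H$, it follows that
\begin{equation}\label{e:compact}
\text{closed bounded subsets of $X_d$ are compact.}
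\end{equation}

\subsection{Existence and Continuity of the Iteration}

For $U,V\in H$ let
\[
D(V,U)=\frac14|V|_4^4-\int U^3\cdot V+\frac34|U|_4^4 .
\]
The identity $v^4-4u^3v+3u^4=\frac13(v-u)^4+\frac23(v-u)^2(v+2u)^2$ shows that
\begin{equation}\label{e:D}
D(V,U)\ge\frac1{12}|V-U|_4^4,\qquad D(U,U)=0.
\end{equation}

\begin{lemma}\label{l:T}
For $s\in[0,1]$ and $U\in H$, the functional $V\mapsto sJ(V)+D(V,U)$ has a unique minimizer $T_sU$ in $H$. We have $T_0U=U$ and $T_s(\sigma U)=\sigma T_sU$. For $s>0$, the minimizer $V=T_sU$ satisfies
\begin{gather}
J(V)+s^{-1}D(V,U)\le J(U),\label{e:descent}\\
s(-\Delta v_j+\lambda_jv_j)+\Big(v_j^2-s\sum_i\beta_{ij}v_i^2\Big)v_j=u_j^3,\qquad j=1,\dots,N.\label{e:EL}
\end{gather}
For every $d$, the map $(s,U)\mapsto T_sU$ is continuous from $[0,1]\times X_d$ to $X_d$.
\end{lemma}

\begin{proof}
The functional equals $\frac s2\|V\|^2+\frac14\int F_s(V)-\int U^3\cdot V+\frac34|U|_4^4$, where, by (B),
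\[
F_s(\xi)=\sum_j\xi_j^4-sQ(\xi)
=\sum_j\Big(1-s\sum_i|\beta_{ij}|\Big)\xi_j^4+s\sum_{i<j}|\beta_{ij}|(\xi_i^2+\xi_j^2)^2 .
\]
By \eqref{e:small}, $F_s$ is convex and $F_s(\xi)\ge\frac12\sum_j\xi_j^4$. Thus for $s>0$ the functional is continuous, coercive and strictly convex on $H$, and it has a unique minimizer. For $s=0$ the unique minimizer is $U$, by \eqref{e:D}. Uniqueness gives the equivariance, and \eqref{e:EL} is the Euler--Lagrange equation. Comparing $V=T_sU$ with $U$ gives \eqref{e:descent}. Comparing it with $0$ gives $\frac18|V|_4^4\le|U|_4^3|V|_4$, that is, $|V|_4\le2|U|_4$.

Now let $(s_l,U_l)\to(s,U)$ in $[0,1]\times X_d$. The points $V_l=T_{s_l}U_l$ form a bounded sequence in $X_d$, and hence in $H$. Every subsequence therefore has a further subsequence that converges to some $V$, weakly in $H$ and strongly in $(L^4)^N$. Along it, for any $W\in H$,
\[
sJ(V)+D(V,U)\le\liminf_{l\to\infty}\big(s_lJ(V_l)+D(V_l,U_l)\big)\le sJ(W)+D(W,U).
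\]
So $V=T_sU$, which proves the continuity.
\end{proof}

Put $T=T_1$ and define
\[
\eta^\theta=T_{\theta-i}\circ T^i\qquad\text{for }i\le\theta\le i+1,\quad i=0,1,2,\dots
\]
By Lemma \ref{l:T}, $(\theta,U)\mapsto\eta^\theta(U)$ is continuous from $[0,\infty)\times X_d$ to $X_d$. Each $\eta^\theta$ commutes with $\sigma$ and does not increase $J$, and $\eta^0$ is the identity.

\subsection{Nodal Properties}

Let $I$ be the interior of the interval $\{|x|:x\in\Omega\}$. We regard $u\in H^1_{0,r}(\Omega)$ as a continuous function on $I$. If $u\ne0$, its nodal number $\nu(u)$ is the supremum of the integers $k\geq0$ for which $u$ takes nonzero values of alternating signs at $k+1$ points $r_0<\dots<r_k$. We put $\nu(0)=-1$.

For an interval $I'\subset I$, let $|u|_{4,I'}$ be the $L^4$ norm of $u$ on $\{|x|\in I'\}$. For $k\ge0$ define
\[
m_k(u)=\sup\ \min_{0\le q\le k}\big|(\epsilon_qu)^+\big|_{4,I_q},
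\]
where the supremum is taken over all disjoint intervals $I_0<\dots<I_k$ in $I$ and both alternating sequences of signs $\epsilon_0,\dots,\epsilon_k$. Directly from the definition,
\begin{equation}\label{e:m}
|m_k(u)-m_k(v)|\le|u-v|_4,\qquad\text{and}\qquad m_k(u)>0\iff\nu(u)\ge k .
\end{equation}

\begin{lemma}\label{l:nodal}
Let $0<s\le1$ and $V=T_sU$. Then
\begin{equation}\label{e:key}
sS\,m_k(v_j)\le m_k(u_j)^3\qquad\text{for all $j$ and all }k\ge0 .
\end{equation}
Consequently $T_s$, and hence $\eta^\theta$, does not increase the nodal number of any component.
\end{lemma}

\begin{proof}
We may assume that $m_k(v_j)>0$. Take intervals $I_q$ and signs $\epsilon_q$ as above such that $(\epsilon_qv_j)^+\not\equiv0$ on $I_q$ for each $q$. Let $I_q'$ be the smallest interval containing all those components of the open set $\{\epsilon_qv_j>0\}$ that meet $I_q$. The components used for $q$ and for $q+1$ are disjoint intervals meeting $I_q$ and $I_{q+1}$ respectively. Hence $I_0'<\dots<I_k'$.

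The function $(\epsilon_qv_j)^+$ vanishes at the endpoints of $I_q'$ that lie in $I$. So $\varphi_q=(\epsilon_qv_j)^+\chi_{I_q'}$ is a nonzero element of $H^1_{0,r}(\Omega)$. The coefficient $v_j^2-s\sum_i\beta_{ij}v_i^2$ in \eqref{e:EL} is nonnegative, by (B) and \eqref{e:small}. Testing \eqref{e:EL} with $\epsilon_q\varphi_q$ therefore gives
\[
sS|\varphi_q|_4^2\le\int(\epsilon_qu_j)^3\varphi_q\le\big|(\epsilon_qu_j)^+\big|_{4,I_q'}^3\,|\varphi_q|_4 .
\]
Since $|(\epsilon_qv_j)^+|_{4,I_q}\le|\varphi_q|_4$, we obtain
\[
sS\min_q\big|(\epsilon_qv_j)^+\big|_{4,I_q}\le\min_q\big|(\epsilon_qu_j)^+\big|_{4,I_q'}^3\le m_k(u_j)^3 .
\]
Taking the supremum proves \eqref{e:key}. The last assertion follows from \eqref{e:m}.
\end{proof}

\section{A linking construction}

\subsection{A Topological Lemma}

We need the following classical congruence for the Brouwer degree; see \cite{Ba} or \cite[Chapter II]{tD}.

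\begin{lemma}\label{l:degree}
Let $\Z_p$, with $p$ prime, act orthogonally on a Euclidean space $Y$ with fixed subspace $Y_0\neq\{0\}$. Let $\cO\subset Y$ be nonempty, bounded, open, convex and invariant. If $f:\overline\cO\to Y$ is continuous, equivariant and has no zero on $\partial\cO$, then
\[
\deg(f,\cO,0)\equiv\deg(f|_{Y_0},\cO\cap Y_0,0)\pmod p .
\]
\end{lemma}

The result is usually stated for equivariant maps of the unit sphere of $Y$ to itself. To pass to the form above, apply it to $f/|f|$, identifying $\partial\cO$ with the sphere by radial projection from a point of $\cO\cap Y_0$.

\subsection{The Linking Set}

From now on we fix $c>0$, and $R>0$ with $SR^2>2c$. Define $\ell_j:H^1_{0,r}(\Omega)\to\R^{k_j+1}$ by
\[
\ell_j(u)=\Big(\int u\,e^{-|x|},\ \int u\,|x|e^{-|x|},\ \dots,\ \int u\,|x|^{k_j-1}e^{-|x|},\ |u|_4-R\Big).
\]
If $k_j=0$, only the last entry is present. These maps are continuous in the $L^4$ norm, and $\ell_{\sigma(j)}=\ell_j$. Let
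\[
\cL=\{U\in H:\ \ell_j(u_j)=0\text{ for all }j\}.
\]
By \eqref{e:compact}, $\cL\cap X_d$ is compact for every $d$.

\begin{lemma}\label{l:L}
{\rm(i)} If $U\in\cL$, then $\nu(u_j)\ge k_j$ for all $j$.

{\rm(ii)} There are an integer $K\geq1$ and a continuous map $h:(L^4)^N\to\C^K$, with $h(\sigma U)=\omega h(U)$, such that $J(U)>c$ whenever $U\in\cL$ and $h(U)=0$.
\end{lemma}

\begin{proof}
(i) We have $u_j\neq0$. If $\nu(u_j)<k_j$, there is a polynomial $\tau\neq0$ of degree $\nu(u_j)$ with $\tau u_j\ge0$ on $I$. Then $\int u_j\tau(|x|)e^{-|x|}>0$, which contradicts $\ell_j(u_j)=0$.

(ii) If $U\in\cL$ and $\sigma U=U$, the components in each block coincide. By (B) and (D), $\sum_i\beta_{ij}u_i^2\le0$ for every $j$. Hence $Q(U)\le0$ and $J(U)\ge\frac12SR^2>c$.

Thus no point $U\in\cL\cap X_c$ is fixed by $\sigma$. As $p$ is prime, the points $U,\sigma U,\dots,\sigma^{p-1}U$ are distinct. Choose a continuous real function $\psi$ on $(L^4)^N$ that equals $1$ at the first of these points and $0$ at the others, and set
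\[
h_U(V)=\sum_{i=0}^{p-1}\omega^{-i}\psi(\sigma^iV).
\]
Then $h_U(\sigma V)=\omega h_U(V)$ and $h_U(U)=1$. By compactness, finitely many of the functions $h_U$ have no common zero on $\cL\cap X_c$. We take them as the components of $h$. (If $\cL\cap X_c$ is empty, we take $h=0$.)
\end{proof}

\subsection{Orbits That Reach the Linking Set}

\begin{proposition}\label{p:link}
There is $d>c$ with the following property. For every integer $l\ge1$ there is $U\in X_d$ such that
\[
\nu(u_j)\le k_j\ \text{ for all }j,\qquad T^lU\in\cL,\qquad J(T^lU)>c .
\]
\end{proposition}

\begin{proof}
{\it Step 1. Test functions.}
Cut $\C$ into $N$ congruent open sectors with vertex $0$. Multiplication by $\omega^{-1}$ permutes them in $B$ cycles of length $p$, so we can label them $\Sigma_1,\dots,\Sigma_N$ with $\Sigma_{\sigma(j)}=\omega^{-1}\Sigma_j$. Take smooth functions $e_0,\dots,e_K:I\to\C$ with disjoint compact supports, such that the range of each contains the unit circle. For $z\in\C^{K+1}$ define a function on $I$ by
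\[
w_j(z)=\operatorname{dist}\Big(\sum_{i=0}^Kz_ie_i,\ \C\setminus\Sigma_j\Big)+(1-|z|)^+\,|e_0| .
\]
For $|z|\le2$ these functions are nonnegative, uniformly Lipschitz, and supported in a fixed compact subset of $I$. They depend continuously on $z$ in the uniform norm. Moreover:
\begin{itemize}
\item $w_j(\omega z)=w_{\sigma(j)}(z)$, and $w_j(0)=|e_0|$;
\item $w_j(z)\not\equiv0$, because for $z\neq0$ the range of $\sum_iz_ie_i$ meets every sector;
\item $w_i(z)w_j(z)\equiv0$ if $i\ne j$ and $|z|\ge1$.
\end{itemize}

We identify $t_j\in\R^{k_j+1}$ with the polynomial $t_{j,0}+t_{j,1}r+\dots+t_{j,k_j}r^{k_j}$. For $(z,t)$ in
$Y=\C^{K+1}\times\prod_{j}\R^{k_j+1}$ with $|z|\le2$, let
\[
\Gamma(z,t)=\big(t_1w_1(z),\dots,t_Nw_N(z)\big)\in H .
\]
The group $\Z_p$ acts on $Y$ by $(z,t)\mapsto(\omega z,\sigma t)$, where $(\sigma t)_j=t_{\sigma(j)}$. The map $\Gamma$ is equivariant, and continuous into $(L^4)^N$.

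Put $|t|=\max_j|t_j|$. By compactness and homogeneity there are $C,\delta>0$ such that
\[
\|\Gamma(z,t)\|\le C|t|,\qquad|t_jw_j(z)|_4\ge\delta|t_j|\qquad\text{for }|z|\le2 .
\]
For $1\le|z|\le2$ the coupling terms vanish, so $J(\Gamma(z,t))\le\frac12C^2|t|^2-\frac14(\min_j\mu_j)\delta^4|t|^4$. We fix $\rho$ so large that
\begin{equation}\label{e:rho}
\delta\rho>R,\qquad\text{and}\qquad J(\Gamma(z,t))\le0\quad\text{if }1\le|z|\le2,\ |t|=\rho .
\end{equation}
Consider the bounded, open, convex and invariant set
\[
\cO=\{(z,t)\in Y:\ |z|<2,\ |t|<\rho,\ t_{j,k_j}>0\text{ for all }j\}.
\]
Since $\Gamma(\overline\cO)$ is bounded in $H$, it lies in $X_d$ for some $d>c$. This $d$ does not depend on $l$.

\smallskip
{\it Step 2. The degree.}
Given $l$, define on $\overline\cO$ the continuous equivariant maps
\begin{gather*}
G=(g_1,\dots,g_N),\qquad G(z,t)=\eta^{\,l(|z|-1)^+}\big(\Gamma(z,t)\big)\in X_d,\\
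f=\big((h(G),0),\ \ell_1(g_1),\dots,\ell_N(g_N)\big)\in Y .
\end{gather*}
We claim that $f$ has a zero on $\partial\cO$. Suppose not. The range of $f$ lies in a proper subspace of $Y$, so $\deg(f,\cO,0)=0$.

The fixed subspace $Y_0$ consists of the points $(0,t)$ with $t_j$ constant on each block. At such points $G=\Gamma$ is fixed by $\sigma$, so $h(G)=0$. Hence $f|_{Y_0}$ is a product of $B$ maps, one for each block, of the form
\[
\phi(\tau)=\ell_j(\tau|e_0|),\qquad\tau\in\R^{k_j+1},\quad|\tau|\le\rho,\quad\tau_{k_j}\ge0 .
\]
The first $k_j$ entries of $\phi$ are the inner products of the polynomial $\tau$ with $1,r,\dots,r^{k_j-1}$ for the weight $|e_0|e^{-|x|}$. They are linear in $\tau$, and they vanish exactly on the line spanned by the monic orthogonal polynomial of degree $k_j$. Along the half of this line where $\tau_{k_j}\geq0$, the last entry of $\phi$ is affine. It equals $-R$ at the origin, and it is positive at $|\tau|=\rho$ by \eqref{e:rho}. So $\phi$ has exactly one zero, which is interior and nondegenerate. It follows that $\deg(f|_{Y_0},\cO\cap Y_0,0)=\pm1$. This contradicts Lemma \ref{l:degree} and proves the claim.

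\smallskip
{\it Step 3. Location of the zero.}
Let $(z,t)\in\partial\cO$ be a zero of $f$. At this point $G\in\cL$ and $h(G)=0$, so $J(G)>c$ by Lemma \ref{l:L}(ii). By Lemmas \ref{l:L}(i) and \ref{l:nodal},
\[
k_j\le\nu(g_j)\le\nu(t_jw_j(z))\le\deg t_j\le k_j\qquad\text{for all }j,
\]
where the zero polynomial has degree $-1$. In particular $t_{j,k_j}\neq0$ for all $j$.

Suppose that $|t|=\rho$. If $|z|\le1$, then $G=\Gamma$, and \eqref{e:rho} gives $|g_j|_4>R$ for some $j$. If $|z|\ge1$, then \eqref{e:rho} gives $J(G)\le J(\Gamma)\le0$. Both are impossible.

The only remaining possibility is $|z|=2$. Then $G=T^l\Gamma(z,t)$, and $U=\Gamma(z,t)$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

\subsection{The Existence of a Solution Above the Level $c$}

Let $d$ be as in Proposition \ref{p:link}, and put $m(U)=\min_jm_{k_j}(u_j)$. By \eqref{e:m} and Lemma \ref{l:L}(i), $m$ is continuous and positive on the compact set $\cL\cap X_d$. Fix $\varepsilon\in(0,\sqrt S)$ such that $m\ge\varepsilon$ on this set. By \eqref{e:key} we have $S\,m(TU)\le m(U)^3$, so
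\begin{equation}\label{e:trap}
m(U)<\varepsilon\quad\Longrightarrow\quad m(TU)<\varepsilon .
\end{equation}

Given $l$, let $U_0$ be the point provided by Proposition \ref{p:link}, and let $U_i=T^iU_0$. Since $U_l\in\cL\cap X_d$, we have $m(U_l)\ge\varepsilon$. By \eqref{e:descent}, \eqref{e:trap} and Lemma \ref{l:nodal}, each of the points $V=U_0,\dots,U_l$ satisfies
\begin{equation}\label{e:good}
c<J(V)\le d,\qquad m(V)\ge\varepsilon,\qquad m_{k_j+1}(v_j)=0\ \text{ for all }j .
\end{equation}

We next select a step of this orbit that is bounded and short. Put $D_i=D(U_i,U_{i-1})$. By \eqref{e:descent},
\begin{equation}\label{e:sum}
\sum_{i=1}^lD_i\le J(U_0)-J(U_l)\le d .
\end{equation}
Equation \eqref{e:EL} says that $J'(U_i)=U_{i-1}^3-U_i^3$. Since $\|V\|^2=4J(V)-J'(V)V$ for all $V\in H$, we obtain
\begin{equation}\label{e:id}
\begin{aligned}
\|U_i\|^2&=4J(U_i)+\int(U_i^3-U_{i-1}^3)\cdot U_i\\
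&=4J(U_i)+D_i+\frac34\big(|U_i|_4^4-|U_{i-1}|_4^4\big).
\end{aligned}
\end{equation}
Summing over $i$, and using \eqref{e:sum} and $|U_l|_4^4=NR^4$, gives
\[
\sum_{i=1}^l\big(\|U_i\|^2+lD_i\big)\le4ld+d+\frac34NR^4+ld\le lM,\qquad M:=6d+NR^4 .
\]
So there is $i\in\{1,\dots,l\}$ with $\|U_i\|^2+lD_i\le M$. For this $i$ put $V_l=U_i$ and $W_l=U_{i-1}$. Then $V_l$ satisfies \eqref{e:good} and, by \eqref{e:D},
\[
\|V_l\|^2\le M,\qquad|V_l-W_l|_4^4\le\frac{12M}{l},\qquad J'(V_l)=W_l^3-V_l^3 .
\]

The constant $M$ does not depend on $l$. Along a subsequence, therefore, $V_l$ converges to some $V$ weakly in $H$ and strongly in $(L^4)^N$, and $W_l\to V$ in $(L^4)^N$. Then $W_l^3-V_l^3\to0$ in $(L^{4/3})^N$, and so $J'(V)=0$. Moreover
\[
c<J(V_l)=\frac12J'(V_l)V_l+\frac14\int Q(V_l)\longrightarrow\frac14\int Q(V)=J(V).
\]
Finally, \eqref{e:m} and \eqref{e:good} give $m_{k_j}(v_j)\ge\varepsilon$ and $m_{k_j+1}(v_j)=0$. This means that $\nu(v_j)=k_j$ for every $j$.

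Thus $V$ solves \eqref{e:main}, has the prescribed nodal numbers, and satisfies $J(V)\ge c$. As $c>0$ is arbitrary, Theorem \ref{t:main} is proved. \qed

\subsection{Remarks on the Hypotheses}

\begin{remark}
Condition (C) was used only through the invariance of $J$ under the single permutation $\sigma$. Condition (D) is needed for only one block, say $\Lambda_1$. To see this, take $R\geq1$ and replace $R$ by $1$ in the definition of $\ell_j$ for $j\notin\Lambda_1$. A fixed point of $\sigma$ in $\cL$ then satisfies $J\ge\frac12SR^2-\frac14\sum_{j\notin\Lambda_1}\mu_j$, which exceeds $c$ when $R$ is large. The rest of the proof goes through, with $|U_l|_4^4\le NR^4$ in place of the equality.
\end{remark}

\begin{remark}\label{r:line}
Theorem \ref{t:main} fails for $\Omega=\R$. Take $N=p=2$, $\lambda_j=\mu_j=1$ and $\beta_{12}=\beta<-1$, so that (A)--(D) hold. A solution $(u,v)\in H^1(\R)^2$ is smooth and tends to zero at infinity together with its first derivatives. Hence
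\[
u'^2+v'^2=u^2+v^2-\tfrac12(u^4+v^4)-\beta u^2v^2 .
\]
If $uv\not\equiv0$, consider a point where $|uv|$ is maximal. There $u'/u=-v'/v=:y$, and the left side above equals $y^2(u^2+v^2)$. Using the equations we find, at that point,
\[
\frac{(uv)''}{uv}=2-(1+\beta)(u^2+v^2)-2y^2=\frac{-\beta(u^4+v^4)-2u^2v^2}{u^2+v^2}>0,
\]
which is impossible at a maximum of $|uv|$. So $uv\equiv0$. One component then vanishes on an interval, and hence identically, by uniqueness for the initial value problem. Thus there is no solution with both components nonzero, and in particular none with $P_1\ge1$.
\end{remark}

\end{document}
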